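\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sym}{\mathcal S}
\newcommand{\bd}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline\Omega}
\newcommand{\DN}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Char}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}

\title{An inverse source problem for degenerate and nonsmooth fully nonlinear elliptic equations from large boundary data}
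\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the recovery of a positive continuous source in
\[
    F(D^2u)=f(x)
\]
from the Dirichlet-to-Neumann map of viscosity solutions, in any dimension \(n\ge2\). The operator \(F\) is homogeneous, and it may be degenerate and nonsmooth. For Bellman operators and for concave semialgebraic operators, we show that the source is determined if and only if the equation is not linear. This covers the complex Monge--Amp\`ere equation, the Hessian quotient equations and Pucci's equations. We also treat Isaacs equations and the Lagrangian phase equation. Large boundary values lead to a family of linear source problems. None of these has a unique solution, but we prove that they have no ambiguity in common.
\end{abstract}

\section{Introduction}

Let \(\Om\subset\R^n\), \(n\ge2\), be a bounded domain with smooth boundary, and let \(\Sym\) be the space of real symmetric \(n\times n\) matrices. We are interested in the equation
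\begin{equation}\label{eq:main}
    F(D^2u)=f(x)\quad\text{in }\Om,
\end{equation}
in which the elliptic operator \(F\) is known and the source \(f\) is not. If \(F\) is linear, boundary measurements cannot determine \(f\): adding one function from \(C_c^\infty(\Om)\) to all solutions changes the source and preserves the Cauchy data. The question is whether linearity is the only obstruction.

We work mainly with positive sources. An operator given only on a cone can then be extended by zero, and an operator taking both signs can be replaced by its positive part. So let \(F:\Sym\to[0,\infty)\) be continuous, with \(\Gamma=\{F>0\}\) nonempty, and assume:
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \(F(tX)=tF(X)\) for \(t>0\), and \(F(X+Y)\ge F(X)\) for \(Y\ge0\);
\item\label{F2} there is \(\theta>0\) such that \(F(X+rI)\ge F(X)+\theta r\) for \(X\in\overline\Gamma\), \(r\ge0\).
\end{enumerate}
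We call \(F\) \emph{concave} if \(\Gamma\) is convex and \(F|_\Gamma\) is concave. We call \(F\) \emph{semialgebraic} if its graph is described by finitely many polynomial equations and inequalities. A \emph{Bellman operator} is one of
\begin{equation}\label{eq:bellman}
    F(X)=\Big(\min_{A\in\mathcal A}\tr(AX)\Big)_+,
    \qquad
    F(X)=\Big(\max_{A\in\mathcal A}\tr(AX)\Big)_+,
\end{equation}
where \(\mathcal A\) is any nonempty compact set of nonzero positive semidefinite matrices.

The domain is \emph{admissible} if there is \(\rho\in C^2(\Omb)\) with
\begin{equation}\label{eq:admissible}
    \rho=0\ \text{ on }\bd\Om,
    \qquad
    D^2\rho\in\Gamma
    \ \text{ and }\
    -D^2\rho\notin\overline\Gamma
    \ \text{ on }\Omb .
\end{equation}
This condition serves only to solve the forward problem. On an admissible domain, for each positive \(f\in C(\Omb)\) and each \(g\in C^\infty(\bd\Om)\), equation \eqref{eq:main} has a unique viscosity solution \(u_g^f\in C(\Omb)\) with boundary value \(g\). We set
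\[
    \DN_f(g)=\partial_\nu u_g^f|_{\bd\Om},
\]
with the outward normal derivative taken in the one-sided sense \eqref{eq:dini}.

The central result of the paper reads as follows.

\begin{theorem}\label{thm:main}
Let \(F\) satisfy \ref{F1}--\ref{F2} and be of one of the following types:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{type:sa} \(F\) is semialgebraic, and it is either concave or Lipschitz continuous;
\item\label{type:bell} \(F\) is a Bellman operator;
\item\label{type:inv} \(F\) is concave and locally H\"older continuous, and \(F(OXO^T)=F(X)\) for all \(O\) in a connected subgroup of \(O(n)\) which acts irreducibly on \(\R^n\).
\end{enumerate}
Suppose that \(\Gamma\) is not a half-space. Let \(\Om\) be admissible, and let \(f_1,f_2\in C(\Omb)\) be positive. If
\[
    \DN_{f_1}(g)=\DN_{f_2}(g)
    \qquad\text{for every polynomial }g,
\]
then \(f_1=f_2\).

If instead \(\Gamma\) is a half-space and \(F\) is concave or a Bellman operator, then \(F\) is linear on \(\Gamma\), and no positive source is determined by its Dirichlet-to-Neumann map.
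\end{theorem}

In particular, positive continuous sources are determined for the following equations.
\begin{itemize}
\item The complex Monge--Amp\`ere equation \(\det(u_{j\bar k})=f\) on a smooth bounded strongly pseudoconvex domain in \(\C^m\), \(m\ge2\). Here \(F\) is the \(m\)-th root of the determinant, and \(u_g^f\) is the plurisubharmonic solution of Bedford--Taylor \cite{BT}; see \cite{Wang}.
\item The real and complex Hessian and Hessian quotient equations \((\sigma_k/\sigma_l)^{1/(k-l)}=f\), with \(0\le l<k\) and \(k\ge2\), on admissible domains. These domains need not be convex \cite{CNS}.
\item Every Bellman equation \eqref{eq:bellman} in which \(\mathcal A\) contains two non-proportional matrices.
\item The eigenvalue equations \(\lambda_k(D^2u)=f\), and the Isaacs equations \(\min_a\max_b\tr(A_{ab}D^2u)=f\) with finitely many nonzero \(A_{ab}\ge0\), provided the zero set of the operator is not a hyperplane.
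\end{itemize}
Type \ref{type:inv} contains the H\"older continuous homogeneous operators of Caffarelli--Nirenberg--Spruck type \cite{CNS}, with no algebraic assumption.

The method also applies to some sources which change sign and to some operators which are not homogeneous. We give two instances.

\begin{theorem}\label{thm:second}
Let \(f_1,f_2\in C(\Omb)\), and suppose that one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(F(X)=a\tr X_+-b\tr X_-\) is a Pucci operator, with \(a,b>0\) and \(a\ne b\);
\item \(F(X)=\sum_i\arctan\lambda_i(X)\), and for some \(k\in\{0,\dots,n-1\}\) both sources take values in the interval \(\big((n-2k-2)\frac\pi2,(n-2k)\frac\pi2\big)\).
\end{enumerate}
If, for every polynomial \(g\), the equations \(F(D^2u_j)=f_j\) have viscosity solutions \(u_j\in C(\Omb)\) with \(u_1=u_2=g\) and \(\partial_\nu u_1=\partial_\nu u_2\) on \(\bd\Om\), then \(f_1=f_2\).
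\end{theorem}

The Dirichlet problem is well posed on every smooth domain in case (i). In case (ii) it is well posed on uniformly convex domains, by the comparison principle of Cirant--Payne \cite{CP}.

The non-uniqueness in linear inverse source problems is classical \cite{Isakov90}. For nonlinear equations, the usual approach is to differentiate the Dirichlet-to-Neumann map, either once \cite{Isakov93} or several times \cite{KLU,FO,LLLS}. It was shown in this way that a nonlinearity can remove the ambiguity in the source for semilinear elliptic and reaction--diffusion equations \cite{LL24,KLL}. Liimatainen--Lin \cite{LL25} obtained uniqueness for the real Monge--Amp\`ere equation in the plane; see also \cite{UZ1}. Lin--Lin--Wang \cite{LLW} asked whether this extends to a wider class of fully nonlinear equations. They proved that it does in two dimensions, for smooth sources which agree on the boundary and for smooth, concave, homogeneous functions of the eigenvalues satisfying two nondegeneracy conditions. In higher dimensions, linearization leads to problems of anisotropic Calder\'on type, for which a solution in the smooth Riemannian case has recently been announced \cite{OAI}. That route requires a regular operator and a regular background solution with an elliptic linearization. None of this is available under the hypotheses of Theorem~\ref{thm:main}.

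Our starting point is the work of C\^arstea--Ghosh \cite{CG} on the real Monge--Amp\`ere equation. Their idea is to prescribe a large multiple of a degenerate cylindrical profile, to observe that the first correction solves a linear equation, and to control normal derivatives by barriers. The linear equation acts along chords and yields the X-ray transform of a smooth source. Lin \cite{Lin} carried this over to the real \(k\)-Hessian equations with smooth sources on uniformly convex domains, where one obtains a Radon transform. Uhlmann--Zimmermann \cite{UZ2} combined the data of \cite{CG} with an identity for Monge--Amp\`ere measures to recover \(L^1\) sources in the real Monge--Amp\`ere equation. We know of no earlier uniqueness theorem for Pucci, Bellman or Isaacs equations, for the complex Monge--Amp\`ere equation, or for Hessian quotients with \(l\ge1\) in dimension \(n\ge3\).

We take the large degenerate profiles and the barrier method from \cite{CG}. For a general operator, the Hessian of the profile lies on \(\bd\Gamma\), and the correction solves an equation \(\tr(AD^2w)=h\), where \(A\) is the normal to \(\bd\Gamma\) and \(h\) is a known function of \(f\). Three further steps are needed. First, the correction may have little regularity, so we do not expand the solutions. We show instead that equal measurements force a maximum principle in the \emph{exterior} of \(\Om\). Second, \(A\) may have full rank, and then the data contain no integrals over lines or planes. They give the Fourier--Laplace transform of \(h\) on the complex characteristic cone of \(A\), and infinitely many such cones determine \(h\). Third, \(\bd\Gamma\) may have only finitely many normals, as happens for Bellman equations with finitely many controls. We then use non-quadratic profiles. The main one is piecewise cubic, and its Hessian passes from one face of \(\Gamma\) to another across a hyperplane that we can move through \(\Om\).

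We note the limits of the result. It says nothing about operators outside \ref{type:sa}--\ref{type:inv}, or about nonlinear Isaacs operators whose zero set is a hyperplane. For the equations treated in \cite{CG,Lin,UZ2}, those papers use a smaller family of boundary values, and \cite{UZ2} allows rougher sources.

In Section~\ref{sec:forward} we set up the forward problem. Section~\ref{sec:large} describes the linear problems produced by large data and states the theorem which links them to the measurements. That theorem is proved in Section~\ref{sec:proof-large}. Section~\ref{sec:cone} studies \(F\) near \(\bd\Gamma\), and Section~\ref{sec:recovery} recovers the source from the linear problems. Theorems~\ref{thm:main} and \ref{thm:second} are proved in Section~\ref{sec:uniqueness}.

\section{Viscosity solutions and boundary measurements}\label{sec:forward}

For \(A\in\Sym\) and \(\zeta\in\C^n\), we write
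\[
    \ell_A(X)=\tr(AX),
    \qquad
    L_Aw=\ell_A(D^2w),
    \qquad
    A[\zeta]=\sum_{j,k}A_{jk}\zeta_j\zeta_k,
\]
and \(\Char_A=\{\zeta\in\C^n:A[\zeta]=0\}\). If \(h\) is bounded and compactly supported, then \(\widehat h(\zeta)=\int e^{-i\zeta\cdot x}h(x)\,dx\) is an entire function.

Let \(F:\Sym\to\R\) be continuous and nondecreasing. A function \(u\in C(\Omb)\) is a viscosity solution of \eqref{eq:main} if, for \(V\in C^2\), one has \(F(D^2V)\ge f\) at interior local maxima of \(u-V\) and \(F(D^2V)\le f\) at interior local minima. The following comparison statement is immediate from the definition.

\begin{lemma}\label{lem:comparison}
Let \(u\) be a viscosity solution of \eqref{eq:main}, and let \(V\in C^2(\Omb)\). If \(F(D^2V)>f\) in \(\Om\) and \(V\le u\) on \(\bd\Om\), then \(V\le u\) in \(\Om\). The same holds with all three inequalities reversed.
\end{lemma}

Solutions of degenerate equations need not be \(C^1\). With \(\nu\) the outward unit normal, we therefore put
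\begin{equation}\label{eq:dini}
    \partial_\nu u(x)=\liminf_{r\downarrow0}\frac{u(x)-u(x-r\nu(x))}{r},
    \qquad x\in\bd\Om .
\end{equation}
This is the usual normal derivative whenever the latter exists.

\begin{definition}\label{def:same}
For \(f_1,f_2\in C(\Omb)\), we write \(f_1\sim f_2\) if, for every polynomial \(g\), there are viscosity solutions \(u_j\in C(\Omb)\) of \(F(D^2u_j)=f_j\) with \(u_1=u_2=g\) and \(\partial_\nu u_1=\partial_\nu u_2\) on \(\bd\Om\).
\end{definition}

By the next standard result, the hypothesis on the measurements in Theorem~\ref{thm:main} is exactly \(f_1\sim f_2\).

\begin{proposition}\label{prop:forward}
Assume \ref{F1}--\ref{F2}, let \(\Om\) be admissible, and let \(f\in C(\Omb)\) be positive. For each \(g\in C^\infty(\bd\Om)\), equation \eqref{eq:main} has a unique viscosity solution \(u\in C(\Omb)\) with boundary value \(g\), and \(\partial_\nu u\) is bounded.
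\end{proposition}

\begin{proof}
Let \(u\) be a subsolution and \(v\) a supersolution, with \(u\le v\) on \(\bd\Om\) and \(\max(u-v)>0\). Since \(f>0\), the Hessians of test functions for \(u\) lie in \(\Gamma\). By \ref{F2}, \(u_\delta=u+\delta|x|^2/2\) is therefore a subsolution for the source \(f+\theta\delta\). For small \(\delta>0\), the maximum of \(u_\delta-v\) is attained only in \(\Om\). Doubling the variables and using the theorem on sums \cite[Theorem~3.2]{CIL}, we get points with \(x_k-y_k\to0\) and matrices \(X_k\le Y_k\) such that
\[
    f(x_k)+\theta\delta\le F(X_k)\le F(Y_k)\le f(y_k).
\]
This is impossible, so the comparison principle holds.

Extend \(g\) smoothly to \(\Omb\). By \eqref{eq:admissible} and homogeneity, for large \(M\) the function \(g+M\rho\) is a subsolution and \(g-M\rho\) is a supersolution. Perron's method \cite[Theorem~4.1]{CIL} gives a solution between them. This also bounds \(\partial_\nu u\).
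\end{proof}

Uniformly convex domains are admissible for every \(F\), since one can take \(D^2\rho>0\). For the complex Monge--Amp\`ere operator one takes a strictly plurisubharmonic defining function. For the positive part of a uniformly elliptic operator every smooth domain is admissible: one takes for \(\rho\) the classical solution of Pucci's minimal equation with source \(1\) and zero boundary value \cite{Krylov}.

\section{Large degenerate data and the linear correction}\label{sec:large}

This section explains which linear equations arise from large boundary values and states what the measurements say about them. The proofs are in Section~\ref{sec:proof-large}. The results of both sections hold for any continuous nondecreasing \(F:\Sym\to\R\), any bounded smooth \(\Om\), and any \(f_1,f_2\in C(\Omb)\).

\subsection{Large profiles on the boundary of the cone}

As motivation, let \(F\) be homogeneous and let \(Q\in\bd\Gamma\). Suppose that \(\bd\Gamma\) has inner normal \(A\) at \(Q\), and that \(F\) vanishes there to order \(\alpha\). One then expects
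\[
    F(tQ+t^{1-1/\alpha}Y)\longrightarrow\kappa\,\ell_A(Y)_+^\alpha
    \qquad\text{as }t\to\infty ,
\]
for some \(\kappa>0\). Thus \(\frac t2Q[x]+t^{1-1/\alpha}w\) is an approximate solution if
\begin{equation}\label{eq:correction}
    L_Aw=(f/\kappa)^{1/\alpha}.
\end{equation}
For \(F=\det^{1/n}\) and \(Q=I-e\otimes e\), this is the chordwise equation of \cite{CG}. For the complex Monge--Amp\`ere operator, \(L_A\) is a Laplacian along complex lines. For Pucci's operators it is elliptic.

If \(\alpha=1\) and there are only finitely many normals \(A_1,\dots,A_N\), then a perturbation \(L_{A_1}\cdots L_{A_N}\psi\) of the source, with \(\psi\in C_c^\infty(\Om)\), is invisible to all the equations \eqref{eq:correction}. For this reason we allow the linear operator to jump across a hyperplane.

\subsection{Linear models}

Given a unit vector \(e\), we write \(x=y+ze\) with \(y\in e^\perp\) and \(z\in\R\).

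\begin{definition}\label{def:model}
A \emph{linear model} for \((f_1,f_2)\) consists of a unit vector \(e\), numbers \(s\in\R\) and \(M_0>0\), matrices \(A^\pm\ge0\) with \(A^\pm[e]=1\), and functions \(h_1^\pm,h_2^\pm\in C(\Omb)\), with the following property. For all \(\delta,N>0\), there are \(\phi\in C^2(\R^n)\) and \(\eps>0\) such that, for \(j=1,2\), \(x\in\Omb\) and \(|Y|\le N\), the quantity
\[
    \mathcal E_j=F(D^2\phi(x)+\eps Y)-f_j(x)
\]
satisfies:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if \(\pm(z-s)\ge\delta\), then \(\mathcal E_j>0\) when \(\ell_{A^\pm}(Y)\ge h_j^\pm(x)+\delta\), and \(\mathcal E_j<0\) when \(\ell_{A^\pm}(Y)\le h_j^\pm(x)-\delta\);
\item if \(|z-s|\le\delta\), then \(\mathcal E_j>0\) when \(\ell_{A^+}(Y)\) and \(\ell_{A^-}(Y)\) are both at least \(M_0\), and \(\mathcal E_j<0\) when both are at most \(-M_0\).
\end{enumerate}
\end{definition}

For \(\xi\in e^\perp\), define ordinary differential operators \(L_\xi^\pm\) and a partial Fourier transform by
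\[
    L_{A^\pm}\big(e^{i\xi\cdot y}v(z)\big)=e^{i\xi\cdot y}L_\xi^\pm v(z),
    \qquad
    h_\xi(z)=\int_{e^\perp}e^{-i\xi\cdot y}h(y+ze)\,dy .
\]

\subsection{The large-data theorem}

\begin{theorem}\label{thm:large}
Suppose that \(f_1\sim f_2\), and fix a linear model for \((f_1,f_2)\). Let \(h=h_1^\pm-h_2^\pm\) in \(\Om\cap\{\pm(z-s)>0\}\), and \(h=0\) elsewhere. Then, for every \(\xi\in e^\perp\), there is a compactly supported \(\psi_\xi\in W^{2,\infty}(\R)\) such that
\[
    L_\xi^\pm\psi_\xi=h_\xi
    \qquad\text{a.e. on }\{\pm(z-s)>0\}.
\]
\end{theorem}

When there is no jump, the conclusion takes the following form.

\begin{corollary}\label{cor:cone}
Suppose that \(f_1\sim f_2\), and let \(A\ge0\) be nonzero. Let \(\phi_k\in C^2(\R^n)\) and \(\eps_k>0\) satisfy
\[
    F(D^2\phi_k(x)+\eps_kY)\longrightarrow G(x,\ell_A(Y))
\]
uniformly on compact subsets of \(\Omb\times\Sym\), where \(G\) is continuous. Suppose that \(h_1,h_2\in C(\Omb)\) and that \(G(x,r)-f_j(x)\) always has the same sign as \(r-h_j(x)\). Then \(h=(h_1-h_2)\one_\Om\) satisfies \(\widehat h=0\) on \(\Char_A\).
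\end{corollary}

\section{Proof of the large-data theorem}\label{sec:proof-large}

Throughout this section \(f_1\sim f_2\). We first turn this relation into a statement about barriers. We then build barriers from solutions of the linear model on a slab containing \(\Om\). Since no linear boundary value problem is solved on \(\Om\) itself, characteristic points of \(\bd\Om\) play no role.

\subsection{Two barriers and one boundary value}

\begin{lemma}\label{lem:two-barriers}
Let \(V_1,V_2\in C^2(\R^n)\) satisfy \(F(D^2V_1)>f_1\) and \(F(D^2V_2)<f_2\) on \(\Omb\). If the restriction of \(V_1-V_2\) to \(\bd\Om\) attains its maximum at \(x_0\), then
\[
    \partial_\nu(V_1-V_2)(x_0)\ge0 .
\]
\end{lemma}

\begin{proof}
After adding a constant to \(V_1\), the maximum is zero. For small \(\eta>0\), the functions
\[
    \underline V=V_1-\eta|x-x_0|^2,
    \qquad
    \overline V=V_2+\eta|x-x_0|^2
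\]
satisfy the same strict inequalities as \(V_1\) and \(V_2\). Approximate \(V_2\) by a polynomial in the \(C^2\) norm of a ball containing \(\Omb\), and correct by an affine function so that the values and gradients agree at \(x_0\). This gives a polynomial \(g\) with \(|g-V_2|\le\eta|x-x_0|^2\) on \(\Omb\). Hence \(\underline V\le g\le\overline V\) on \(\bd\Om\), with equality at \(x_0\).

Let \(u_1,u_2\) be the solutions in Definition~\ref{def:same} for this \(g\). By Lemma~\ref{lem:comparison}, \(\underline V\le u_1\) and \(u_2\le\overline V\) in \(\Om\). All four functions agree at \(x_0\), so
\[
    \partial_\nu V_2(x_0)\le\partial_\nu u_2(x_0)=\partial_\nu u_1(x_0)\le\partial_\nu V_1(x_0).\qedhere
\]
\end{proof}

\subsection{The linear problem on a periodic slab}

Fix a linear model and orthonormal coordinates in \(e^\perp\). Take \(R>|s|\) with \(\Omb\subset(-R,R)^n\), and regard \(\Om\) as a subset of
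\[
    \Pi=(\R/2R\mathbb Z)^{n-1}\times[-R,R].
\]
Let \(\mathcal T\) be the space of real-valued finite sums \(\sum_\xi e^{i\xi\cdot y}a_\xi(z)\), with \(\xi\in(\pi/R)\mathbb Z^{n-1}\) and \(a_\xi\in C^\infty(\R)\). It is dense in \(C(\Pi)\).

\begin{lemma}\label{lem:ode}
For \(\xi\in e^\perp\) and \(k\in L^1(-R,R)\), there is a unique \(v\in W^{2,1}(-R,R)\) with
\[
    L_\xi^\pm v=k\ \text{ on }\{\pm(z-s)>0\},
    \qquad
    v(-R)=v(R)=0.
\]
The map \(k\mapsto v\) is continuous from \(L^1\) to \(C([-R,R])\).
\end{lemma}

\begin{proof}
We have \(L_\xi^\pm=\partial_z^2+2i\beta_\pm\partial_z-A^\pm[\xi]\), where \(\beta_\pm=A^\pm e\cdot\xi\). Variation of constants gives a solution with zero Cauchy data at \(s\), depending continuously on \(k\). The \(C^1\) solutions of the homogeneous equation form a two-dimensional space. It is therefore enough to show that a homogeneous solution \(v\) with \(v(\pm R)=0\) vanishes.

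On each side of \(s\), the function \(\tilde v=e^{i\beta_\pm z}v\) satisfies \(\tilde v''=\mu_\pm\tilde v\), where \(\mu_\pm=A^\pm[\xi]-\beta_\pm^2\). By the Cauchy--Schwarz inequality, \(\mu_\pm\ge0\). Thus
\[
    (|v|^2)''=2|\tilde v'|^2+2\mu_\pm|\tilde v|^2\ge0 .
\]
Since \(|v|^2\) is \(C^1\), it is convex on \([-R,R]\), and so \(v=0\).
\end{proof}

Let \(k^+,k^-\in\mathcal T\). Apply the lemma to each Fourier mode, and continue the two halves of the solution to \(z\in\R\) by their own equations. We obtain \(w^+,w^-\in\mathcal T\) such that
\begin{equation}\label{eq:slab}
    L_{A^\pm}w^\pm=k^\pm,
    \qquad
    w^\pm|_{z=\pm R}=0,
    \qquad
    w^+-w^-=\partial_z(w^+-w^-)=0\ \text{ at }z=s .
\end{equation}
They are real by uniqueness. We call the function \(w\) which equals \(w^\pm\) on \(\{\pm(z-s)\ge0\}\) the \emph{slab solution} with sources \(k^\pm\).

\subsection{The exterior maximum principle}

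\begin{proposition}\label{prop:exterior}
Let \(k^\pm\in\mathcal T\) satisfy
\begin{equation}\label{eq:k-conditions}
    k^\pm>h_1^\pm-h_2^\pm\ \text{ on }\Omb,
    \qquad
    k^\pm>0\ \text{ on }\Pi\setminus\Om .
\end{equation}
Then the slab solution \(\psi\) with sources \(k^\pm\) satisfies \(\psi\le0\) on \(\Pi\setminus\Om\).
\end{proposition}

\begin{proof}
Choose \(\gamma>0\) with \(k^\pm\ge h_1^\pm-h_2^\pm+4\gamma\) on \(\Omb\). Choose \(l^\pm\in\mathcal T\) with \(h_2^\pm-3\gamma\le l^\pm\le h_2^\pm-\gamma\) on \(\Omb\), and let \(v\) be the slab solution with sources \(l^\pm\). Then
\begin{equation}\label{eq:strict-linear}
    L_{A^\pm}(v^\pm+\psi^\pm)\ge h_1^\pm+\gamma,
    \qquad
    L_{A^\pm}v^\pm\le h_2^\pm-\gamma
    \qquad\text{on }\Omb .
\end{equation}

We now smooth these functions across \(z=s\). Let \(0<\delta<\min(1,\gamma,R-|s|)\). Fix \(\chi\in C^\infty(\R)\) which equals \(0\) on \((-\infty,-1]\) and \(1\) on \([1,\infty)\). For a slab solution \(w\), put
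\[
    w_\delta=w^-+\chi\Big(\frac{z-s}{\delta}\Big)(w^+-w^-).
\]
This function is smooth, equals \(w\) for \(|z-s|\ge\delta\), and tends to \(w\) uniformly as \(\delta\to0\). By \eqref{eq:slab}, \(w^+-w^-\) is \((z-s)^2\) times a smooth function. Hence \(D^2w_\delta\) is bounded on \(\Pi\) independently of \(\delta\). We can thus choose \(M\), independent of \(\delta\), with
\[
    M\ge M_0+|L_{A^\pm}v_\delta|+|L_{A^\pm}\psi_\delta|
    \qquad\text{on }\Pi,\text{ for both signs}.
\]
Let \(b_\delta(z)\) be smooth, with \(b_\delta(s)=b_\delta'(s)=0\), \(0\le b_\delta''\le1\), \(b_\delta''=1\) for \(|z-s|\le\delta\), and \(b_\delta''=0\) for \(|z-s|\ge2\delta\). Then \(0\le b_\delta\le4R\delta\) on \(\Pi\), and \(L_{A^\pm}b_\delta=b_\delta''\). Set
\[
    w_1=v_\delta+\psi_\delta+Mb_\delta,
    \qquad
    w_2=v_\delta-Mb_\delta,
    \qquad
    W=w_1-w_2=\psi_\delta+2Mb_\delta .
\]
In the layer \(|z-s|\le\delta\) we have \(L_{A^\pm}w_1\ge M_0\) and \(L_{A^\pm}w_2\le-M_0\), for both signs. On \(\Omb\cap\{\pm(z-s)\ge\delta\}\), \eqref{eq:strict-linear} gives \(L_{A^\pm}w_1\ge h_1^\pm+\delta\) and \(L_{A^\pm}w_2\le h_2^\pm-\delta\).

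Let \(N\) bound \(D^2w_1\) and \(D^2w_2\) on \(\Omb\), and take \(\phi,\eps\) from Definition~\ref{def:model}. The functions \(V_j=\phi+\eps w_j\) satisfy the hypotheses of Lemma~\ref{lem:two-barriers}, and \(V_1-V_2=\eps W\). Consequently
\begin{equation}\label{eq:boundary-sign}
    \partial_\nu W\ge0\quad\text{at every maximum point of }W|_{\bd\Om}.
\end{equation}

At each point of \(\Pi\setminus\Om\), at least one of \(L_{A^+}W\), \(L_{A^-}W\) is positive. This follows from the choice of \(M\) in the layer, and from \eqref{eq:k-conditions} outside it. So \(D^2W\) is nowhere negative semidefinite on \(\Pi\setminus\Om\). Let \(x_0\) be a maximum point of \(W\) on this compact set. It cannot be an interior point. Suppose that \(x_0\in\bd\Om\). Then the tangential derivatives of \(W\) vanish at \(x_0\), and \(\partial_\nu W(x_0)\le0\). By \eqref{eq:boundary-sign}, \(\nabla W(x_0)=0\). If \(p\cdot\nu(x_0)>0\), then \(x_0+rp\notin\Om\) for small \(r>0\), and so \(D^2W(x_0)[p]\le0\). By evenness and continuity this holds for all \(p\), which is a contradiction.

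Thus \(x_0\) lies on \(\{z=\pm R\}\), where \(\psi_\delta=0\). It follows that \(\psi_\delta\le W\le8MR\delta\) on \(\Pi\setminus\Om\). Let \(\delta\to0\).
\end{proof}

\subsection{Passage to the Fourier modes}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Given \(\xi\), choose the coordinates in \(e^\perp\) and the number \(R\) so that \(\xi\in(\pi/R)\mathbb Z^{n-1}\). For each sign, consider the function on \(\Pi\) which equals \(h_1^\pm-h_2^\pm\) in \(\Om\), \((h_1^\pm-h_2^\pm)_+\) on \(\bd\Om\), and \(0\) elsewhere. It is bounded and upper semicontinuous, so it is the decreasing limit of continuous functions \(c_m^\pm\). Choose \(k_m^\pm\in\mathcal T\) with \(c_m^\pm<k_m^\pm<c_m^\pm+1/m\) on \(\Pi\). Then \eqref{eq:k-conditions} holds, and \(k_m^\pm\to(h_1^\pm-h_2^\pm)\one_\Om\) in \(L^1(\Pi)\).

Let \(\psi_m\) be the slab solution with sources \(k_m^\pm\), and let \(\psi_{m,\xi}(z)\) be the integral of \(e^{-i\xi\cdot y}\psi_m\) over the torus. By Lemma~\ref{lem:ode}, \(\psi_{m,\xi}\) converges uniformly to the solution \(\psi_\xi\) of that lemma with \(k=h_\xi\). The same holds at frequency zero; we write \(\psi_{\mathbf 0}\) for the limit.

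Choose \(R'<R\) with \(\Omb\subset\{|z|<R'\}\). For \(R'\le|z|\le R\), Proposition~\ref{prop:exterior} gives \(\psi_m\le0\), and hence \(|\psi_{m,\xi}|\le-\psi_{m,\mathbf 0}\). In the limit,
\[
    |\psi_\xi(z)|\le-\psi_{\mathbf 0}(z),
    \qquad R'\le|z|\le R .
\]
The hypotheses are symmetric in the two sources, and exchanging them replaces \(h\) by \(-h\). So we also have \(|\psi_\xi|\le\psi_{\mathbf 0}\) on this set. Therefore \(\psi_\xi=0\) there, and its extension by zero has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cone}]
Let \(e\) be a unit vector with \(A[e]>0\). Put
\[
    s=0,\qquad A^\pm=A/A[e],\qquad h_j^\pm=h_j/A[e],\qquad M_0=1+\max_j\|h_j^\pm\|_\infty .
\]
On compact sets where \(r\ne h_j(x)\), the function \(G(x,r)-f_j(x)\) is bounded away from zero. Hence these data form a linear model, with \((\phi,\eps)=(\phi_k,\eps_k)\) for large \(k\). Multiply the equation in Theorem~\ref{thm:large} by \(e^{-i\tau z}\) and integrate by parts. This gives
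\[
    \widehat h(\xi+\tau e)=-A[\xi+\tau e]\,\widehat{\psi_\xi}(\tau),
    \qquad \xi\in e^\perp,\ \tau\in\C .
\]
In particular \(\widehat h\) vanishes on \(\ker A\subset\R^n\), and hence on its complexification.

Now let \(\zeta\in\Char_A\), so that \(A[\operatorname{Re}\zeta]=A[\operatorname{Im}\zeta]\). If this number is zero, \(\zeta\) lies in the complexification of \(\ker A\). Otherwise take \(e=\operatorname{Im}\zeta/|\operatorname{Im}\zeta|\). Then \(\zeta=\xi+\tau e\) with \(\xi\in e^\perp\) real, and again \(\widehat h(\zeta)=0\).
\end{proof}

\section{The operator near the boundary of the cone}\label{sec:cone}

In this section \(F\) satisfies \ref{F1}--\ref{F2}. We collect the facts which produce linear models. Define
\[
    d(X)=\sup\{r\in\R:X-rI\in\Gamma\}.
\]
The cone \(\Gamma\) contains all positive definite matrices and no negative semidefinite one, so \(d\) is finite. It is homogeneous and nondecreasing, and \(d(X+rI)=d(X)+r\). Hence it is Lipschitz, and its gradient, where it exists, is positive semidefinite with trace one. Moreover,
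\begin{equation}\label{eq:d}
    \Gamma=\{d>0\},
    \qquad
    \bd\Gamma=\{d=0\},
    \qquad
    F\ge\theta d .
\end{equation}
The cone is a half-space exactly when \(d\) is linear. If \(\Gamma\) is convex, then \(d\) is concave.

\subsection{Regular points}

A point \(Q\in\bd\Gamma\) is \emph{regular with exponent \(\alpha\)} if \(d\) is \(C^1\) near \(Q\) and the joint limit
\[
    \kappa(Q)=\lim_{\bd\Gamma\ni Q'\to Q,\ \delta\downarrow0}\delta^{-\alpha}F(Q'+\delta I)
\]
exists in \((0,\infty)\). Continuity of \(F\) and \eqref{eq:d} force \(0<\alpha\le1\). By its definition, \(\kappa\) is continuous on the set of regular points with a given exponent.

\begin{lemma}\label{lem:blowup}
Let \(K\) be a compact set of regular points with exponent \(\alpha\). Then, as \(t\to\infty\),
\[
    F(tQ+t^{1-1/\alpha}Y)\longrightarrow\kappa(Q)\,\ell_{\nabla d(Q)}(Y)_+^\alpha ,
\]
uniformly for \(Q\in K\) and \(Y\) in bounded sets.
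\end{lemma}

\begin{proof}
With \(\delta=t^{-1/\alpha}\), the left side is \(\delta^{-\alpha}F(Q+\delta Y)\). It suffices to consider sequences \(Q_k\to Q\) in \(K\), \(Y_k\to Y\) and \(\delta_k\downarrow0\). We have
\[
    r_k:=d(Q_k+\delta_kY_k)=\delta_k\big(\ell_{\nabla d(Q)}(Y)+o(1)\big),
\]
and \(Q_k+\delta_kY_k=Q_k'+r_kI\) with \(Q_k'\in\bd\Gamma\) and \(Q_k'\to Q\). Thus \(F(Q_k+\delta_kY_k)=(r_k)_+^\alpha(\kappa(Q)+o(1))\).
\end{proof}

\subsection{Flat pieces and edges}

A \emph{flat piece} with normal \(A\) is a nonempty, convex, relatively open set \(\Sigma\subset\{\ell_A=0\}\) such that \(d=\ell_A\) in a neighborhood of \(\Sigma\).

\begin{lemma}\label{lem:flat}
Let \(\Sigma\) be a flat piece.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(F\) is concave and semialgebraic, all points of \(\Sigma\) are regular with the same exponent \(\alpha\), and \(\kappa\) is concave on \(\Sigma\). If \(\alpha=1\), then \(\kappa\) is constant on \(\Sigma\).
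\item If \(F\) is a Bellman operator, all points of \(\Sigma\) are regular with exponent \(1\), and \(\kappa\) is constant on \(\Sigma\).
\end{enumerate}
\end{lemma}

\begin{proof}
Given \(Q,Q_1\in\Sigma\), we can write \(Q=\tau Q_1+(1-\tau)Q_2\) with \(Q_2\in\Sigma\) and \(0<\tau<1\). If \(F\) is concave, then \(F(Q_2)=0\) gives
\begin{equation}\label{eq:harnack}
    F(Q+\tau\delta I)\ge\tau F(Q_1+\delta I).
\end{equation}
In case (i), Puiseux's theorem shows that each function \(\delta\mapsto F(Q+\delta I)\) is asymptotic to a positive multiple of a power of \(\delta\). By \eqref{eq:harnack}, used also with \(Q\) and \(Q_1\) exchanged, the power \(\alpha\) does not depend on \(Q\). The concave functions \(Q\mapsto\delta^{-\alpha}F(Q+\delta I)\) thus converge pointwise on \(\Sigma\) to a positive concave function. Pointwise convergence of concave functions on an open convex set is locally uniform \cite[Theorem~10.8]{Rock}, so all points are regular. If \(\alpha=1\), then \eqref{eq:harnack} gives \(\kappa(Q)\ge\kappa(Q_1)\) for all \(Q,Q_1\in\Sigma\).

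In case (ii), \(F\) is Lipschitz and either concave or convex. The quotients \(\delta^{-1}F(Q+\delta I)\) are monotone in \(\delta\) and lie between positive constants, so they converge. The rest of the argument is the same, with \eqref{eq:harnack} reversed in the convex case.
\end{proof}

We say that \(\Gamma\) has an \emph{edge} at \(E\) if there are distinct matrices \(A,B\ge0\) of trace one, a sign \(\sigma=\pm1\), and an open ball \(\mathcal B\) centered at \(E\), such that
\begin{equation}\label{eq:edge}
    \ell_A(E)=\ell_B(E)=0,
    \qquad
    \sigma d=\min(\sigma\ell_A,\sigma\ell_B)\ \text{ in }\mathcal B .
\end{equation}
The adjacent flat pieces are
\[
    \Sigma_A=\mathcal B\cap\{\ell_A=0,\ \sigma\ell_B>0\},
    \qquad
    \Sigma_B=\mathcal B\cap\{\ell_B=0,\ \sigma\ell_A>0\}.
\]
The edge is \emph{simple} if, for small enough \(\mathcal B\), all points of \(\Sigma_A\cup\Sigma_B\) are regular with exponent \(1\), and \(\kappa\) has limits \(\kappa_A,\kappa_B\in(0,\infty)\) at \(E\) along \(\Sigma_A\) and \(\Sigma_B\).

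\begin{lemma}\label{lem:polyhedral}
Suppose that \(\nabla d\) exists and takes only finitely many values on a dense subset of \(\bd\Gamma\). Then \(d\) is piecewise linear, with finitely many pieces. If \(\Gamma\) is not a half-space, it has an edge.
\end{lemma}

\begin{proof}
Let \(A_1,\dots,A_N\) be the values. Translating by multiples of \(I\), we see that \(\nabla d\) takes these values on a dense subset of \(\Sym\). By Euler's identity and continuity, \(d(X)\in\{\ell_{A_1}(X),\dots,\ell_{A_N}(X)\}\) for all \(X\). Hence \(d\) equals one of these forms on each chamber cut out by the hyperplanes \(\{\ell_{A_i}=\ell_{A_j}\}\), \(i\ne j\).

If \(d\) is not linear, it equals different forms \(\ell_A,\ell_B\) on two chambers with a common wall. By continuity the wall lies in \(\{\ell_A=\ell_B\}\). Near a relative interior point \(X\) of the wall, \(d\) is thus the minimum or the maximum of \(\ell_A\) and \(\ell_B\). Take \(E=X-d(X)I\).
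\end{proof}

\subsection{Semialgebraic operators}

We use the following standard facts \cite{BCR}. Sets defined from semialgebraic sets by first-order formulas are semialgebraic. A semialgebraic subset of \(\R^N\) with empty interior has dimension less than \(N\) and lies in the zero set of a nonzero polynomial. A semialgebraic function is \(C^1\) on a dense open semialgebraic set. Finally, \(\dim(\overline T\setminus T)<\dim T\) for nonempty semialgebraic \(T\).

The next lemma is a weak form of Puiseux's theorem with parameters \cite{Paw}. We include a proof.

\begin{lemma}\label{lem:puiseux}
Let \(U\subset\R^N\) be open and semialgebraic, and let \(\Theta:U\times(0,\delta_0)\to(0,\infty)\) be continuous and semialgebraic. There are a finite set \(\mathcal P\subset\mathbb Q\) and a dense open semialgebraic set \(U'\subset U\) with the following property. For each \(p_0\in U'\), there is \(\alpha\in\mathcal P\) such that \(\delta^{-\alpha}\Theta(p,\delta)\) has a finite positive limit as \((p,\delta)\to(p_0,0)\).
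\end{lemma}

\begin{proof}
There is a nontrivial polynomial relation \(\sum c_{ij}(p)\delta^i\Theta^j=0\). For fixed \(p\), Puiseux's theorem shows that \(\Theta(p,\delta)\) is asymptotic to a positive multiple of some \(\delta^{\alpha(p)}\). Unless all \(c_{ij}(p)\) vanish, two terms of the relation must have the same order. So \(\alpha(p)\) lies in the finite set \(\mathcal P\) of quotients \((i-i')/(j'-j)\). The sets \(\{\alpha(p)=\alpha\}\), \(\alpha\in\mathcal P\), are semialgebraic, so their interiors \(U_\alpha\) have dense union.

On \(U_\alpha\), the continuous functions \(\Theta_\delta=\delta^{-\alpha}\Theta(\cdot,\delta)\) converge pointwise to a positive limit. For each \(l\in\mathbb N\), the relatively closed sets
\[
    \{p\in U_\alpha:|\Theta_\delta(p)-\Theta_{\delta'}(p)|\le1/l\ \text{ for all }\delta,\delta'\le1/m\},
    \qquad m>1/\delta_0,
\]
cover \(U_\alpha\). By Baire's theorem, the union \(O_l\) of their interiors is dense in \(U_\alpha\), and so is \(\bigcap_lO_l\). At points of this intersection the joint limit exists. The set of points with the stated property is therefore dense. It is semialgebraic, so its interior is dense as well.
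\end{proof}

\begin{lemma}\label{lem:semialgebraic}
Let \(F\) be semialgebraic.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a semialgebraic set \(T\), nowhere dense in \(\bd\Gamma\) and of dimension at most \(\dim\Sym-2\), such that all points of \(\bd\Gamma\setminus T\) are regular, with finitely many exponents.
\item If \(F\) is also Lipschitz and \(\Gamma\) has an edge, then \(\Gamma\) has a simple edge.
\end{enumerate}
\end{lemma}

\begin{proof}
The map \(X\mapsto X-d(X)I\) is a semialgebraic homeomorphism from the traceless matrices onto \(\bd\Gamma\). Apply Lemma~\ref{lem:puiseux} to \(\Theta(X,\delta)=F(X-d(X)I+\delta I)\), and also remove the set near which \(d\) fails to be \(C^1\). This proves (i).

If \(F\) is Lipschitz, then \(\theta\delta\le F(Q+\delta I)\le C\delta\) for \(Q\in\bd\Gamma\). So all exponents equal \(1\), and \(\theta\le\kappa\le C\). Assume \eqref{eq:edge}, and let \(\mathcal K=\{\ell_A=\ell_B=0\}\). This space has dimension \(\dim\Sym-2\), and \(\Gamma\) has an edge at every point of \(\mathcal K\cap\mathcal B\). Put \(T'=T\setminus\mathcal K\). The set \(\overline{T'}\cap\mathcal K\) is contained in \(\overline{T'}\setminus T'\), so its dimension is less than \(\dim\mathcal K\). After moving \(E\) within \(\mathcal K\) and shrinking \(\mathcal B\), all points of \(\Sigma_A\cup\Sigma_B\) are therefore regular.

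Choose \(Z\in\Sym\) with \(\ell_A(Z)=0\) and \(\ell_B(Z)=\sigma\). Near \(E\), the piece \(\Sigma_A\) is parametrized by \(E'+\delta Z\), with \(E'\in\mathcal K\) and \(\delta>0\). Apply Lemma~\ref{lem:puiseux} to \(\Theta(E',\delta)=\kappa(E'+\delta Z)\). Since \(\theta\le\Theta\le C\), the exponent is zero. Thus \(\kappa|_{\Sigma_A}\) has a positive limit at each point of a dense open subset of \(\mathcal K\) near \(E\). The same holds for \(\Sigma_B\), and any common point is a simple edge.
\end{proof}

\section{From the linear models to the source}\label{sec:recovery}

We give three ways of recovering the source. The first uses infinitely many normals of \(\bd\Gamma\), the second uses one degenerate face, and the third uses one edge.

\subsection{Infinitely many normals}

For matrices of rank one, the next lemma is the classical fact that X-rays in infinitely many directions determine a compactly supported function \cite{SSW}.

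\begin{lemma}\label{lem:cones}
Let \(h\) be bounded and compactly supported. If \(\widehat h=0\) on \(\Char_A\) for infinitely many pairwise non-proportional nonzero matrices \(A\ge0\), then \(h=0\).
\end{lemma}

\begin{proof}
Otherwise let \(H\) be the first nonzero homogeneous term in the Taylor series of \(\widehat h\) at the origin, and let \(m\) be its degree. Each \(\Char_A\) is a cone, so \(H\) vanishes on it. Take \(m+1\) of the matrices, \(A_0,\dots,A_m\). Choose \(e\in\R^n\) with \(H(e)\ne0\) and all \(A_i[e]>0\), and normalize so that \(A_i[e]=1\). Then choose \(\xi\in\R^n\) such that the numbers \(A_i[\xi]\) are distinct.

The monic quadratics \(\tau\mapsto A_i[\xi+\tau e]\) are distinct and nonnegative on \(\R\). They therefore have the form \((\tau-\tau_i)(\tau-\bar\tau_i)\), with distinct \(\tau_i\) in the closed upper half-plane. So the polynomial \(\tau\mapsto H(\xi+\tau e)\), whose degree is exactly \(m\), has \(m+1\) roots. This is a contradiction.
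\end{proof}

\begin{proposition}\label{prop:curved}
Let \(F:\Sym\to\R\) be continuous and nondecreasing, and let \(f_1\sim f_2\). Let \(G:\R\to\R\) be continuous and nondecreasing, and strictly increasing on an open interval \(J\) such that \(G(J)\) contains the ranges of \(f_1\) and \(f_2\). Suppose that, for infinitely many pairwise non-proportional nonzero \(A\ge0\), there are \(X_k\in\Sym\) and \(\eps_k>0\) with
\[
    F(X_k+\eps_kY)\longrightarrow G(\ell_A(Y))
    \qquad\text{locally uniformly in }Y .
\]
Then \(f_1=f_2\).
\end{proposition}

\begin{proof}
Put \(h_j=(G|_J)^{-1}\circ f_j\). For each \(A\), Corollary~\ref{cor:cone} applies with \(\phi_k(x)=\frac12X_k[x]\). Lemma~\ref{lem:cones} then gives \(h_1=h_2\).
\end{proof}

In the rest of this section, \(F\) satisfies \ref{F1}--\ref{F2}, and \(f_1,f_2\in C(\Omb)\) are positive with \(f_1\sim f_2\).

\subsection{A degenerate face}

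\begin{proposition}\label{prop:face}
Let \(F\) be concave and semialgebraic, and let \(d=\min(\ell_A,\ell_{A_1},\dots,\ell_{A_N})\), where the matrices are distinct, positive semidefinite and of trace one. Suppose that
\[
    \Sigma=\{\ell_A=0,\ \ell_{A_1}>0,\dots,\ell_{A_N}>0\}
\]
is nonempty, and that the exponent of this flat piece in Lemma~\ref{lem:flat} is \(\alpha<1\). Then \(f_1=f_2\).
\end{proposition}

\begin{proof}
Put \(p=1/\alpha\), \(\omega=\kappa^{-p}\) and \(q=(f_1^p-f_2^p)\one_\Om\). By \ref{F1}, \(\kappa\) is homogeneous of degree \(1-\alpha\) on \(\Sigma\). So \(\omega\) is homogeneous of degree \(1-p<0\). Let \(\phi\in C^2(\R^n)\) satisfy \(D^2\phi(\Omb)\subset\Sigma\). By Lemma~\ref{lem:blowup}, Corollary~\ref{cor:cone} applies with
\[
    \phi_k=k\phi,\qquad \eps_k=k^{1-p},\qquad G(x,r)=\kappa(D^2\phi(x))\,r_+^\alpha,\qquad h_j=\omega(D^2\phi)f_j^p .
\]
We obtain
\begin{equation}\label{eq:weighted}
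    \int_\Om q(x)\,\omega(D^2\phi(x))\,e^{-i\zeta\cdot x}\,dx=0,
    \qquad\zeta\in\Char_A .
\end{equation}

Suppose first that \(A\) has rank \(m\ge2\). We use products of exponential solutions, following Calder\'on \cite{Cal}. Since \(\kappa\) is concave, \(\omega\) is differentiable at some \(Q\in\Sigma\). Let \(\omega'\) be its differential there, extended linearly to the complexification of \(\ker\ell_A\). It is nonzero, because \(\omega'(Q)=(1-p)\omega(Q)\). For \(\zeta_1\in\Char_A\), let \(P\) be the real or the imaginary part of \(e^{-i\zeta_1\cdot x}\). Then \(L_AP=0\), so \(\phi=\frac12Q[x]+\eta P\) is allowed in \eqref{eq:weighted} for small \(|\eta|\). Differentiating at \(\eta=0\) and combining the two choices of \(P\), we find
\begin{equation}\label{eq:products}
    \omega'(\zeta_1\otimes\zeta_1)\,\widehat q(\zeta_1+\zeta_2)=0,
    \qquad\zeta_1,\zeta_2\in\Char_A .
\end{equation}
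Choose \(b_1,\dots,b_m\in\R^n\) with \(Ab_j\cdot b_k=\delta_{jk}\). The vectors \(\zeta=b_j\pm ib_k+v\), with \(j\ne k\) and \(v\in\ker A\), lie in \(\Char_A\). Separating the terms of degree \(0\), \(1\) and \(2\) in \(v\), one sees that the matrices \(\zeta\otimes\zeta\) span the complexification of \(\ker\ell_A\). Hence \(\omega'(\zeta\otimes\zeta)\ne0\) for one such \(\zeta\). The vectors \(A\zeta\) and \(A\bar\zeta\) are linearly independent, so \(\Char_A\) is smooth at \(\zeta\) and \(\bar\zeta\), with different tangent hyperplanes. The sum map \(\Char_A\times\Char_A\to\C^n\) is thus a submersion at \((\zeta,\bar\zeta)\). By \eqref{eq:products}, \(\widehat q\) vanishes on an open set, and \(q=0\).

Suppose now that \(A=e\otimes e\), and put \(Q_0=I-e\otimes e\). Since \(A_i\ne A\), we have \(\ell_{A_i}(Q_0)=1-A_i[e]>0\). So \(Q_0\in\Sigma\). Take
\[
    \phi=\tfrac12(1+bz)|y-y_0|^2,
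    \qquad
    D^2\phi=(1+bz)Q_0+b\big(e\otimes(y-y_0)+(y-y_0)\otimes e\big).
\]
There is \(b_0>0\) such that \(D^2\phi(\Omb)\subset\Sigma\) whenever \(|b|\le b_0\) and \(y_0\) lies in the projection of \(\Omb\) to \(e^\perp\). As \(e^\perp\subset\Char_A\), \eqref{eq:weighted} shows that the integral of \(q\,\omega(D^2\phi)\) over \(\Om\cap(y+\R e)\) vanishes for almost every \(y\). For fixed \(y\), this integral is continuous in \((b,y_0)\). Using a countable dense set of parameters, we can choose the exceptional set independently of \((b,y_0)\). We may then take \(y_0=y\), and homogeneity gives
\[
    \int q(y+ze)(1+bz)^{1-p}\,dz=0,
    \qquad |b|\le b_0 .
\]
Since \(1-p<0\), no coefficient of the binomial series vanishes. All moments of \(z\mapsto q(y+ze)\) are therefore zero for almost every \(y\), and again \(q=0\).
\end{proof}

\subsection{An edge and a moving interface}

The profiles used below are piecewise cubic solutions of a Bellman equation with two operators. Solutions of this kind are familiar from the regularity theory of that equation; see \cite{CDS}.

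\begin{lemma}\label{lem:cubic}
Let \(A,B\ge0\) be nonzero and non-proportional. For any linear forms \(l_1,l_2\) on \(\R^n\), there is a homogeneous cubic polynomial \(P\) with \(L_AP=l_1\) and \(L_BP=l_2\).
\end{lemma}

\begin{proof}
With respect to the inner product \((P_1,P_2)\mapsto P_1(\partial)P_2(0)\), the adjoint of \(P\mapsto(L_AP,L_BP)\) is \((l_1,l_2)\mapsto A[x]l_1+B[x]l_2\). We show that it is injective. Suppose that \(A[x]l_1+B[x]l_2=0\) with \((l_1,l_2)\ne0\). Then both forms are nonzero. If they are proportional, so are \(A\) and \(B\). If they are not, then \(l_1\), \(l_2\), \(A[x]\) and \(B[x]\) are all positive at some point. Both cases are impossible.
\end{proof}

\begin{proposition}\label{prop:edge}
If \(\Gamma\) has a simple edge, then \(f_1=f_2\).
\end{proposition}

\begin{proof}
We use the notation of \eqref{eq:edge}. Choose a unit vector \(e\) with \(A[e],B[e]>0\), and put
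\[
    A^-=\frac{A}{A[e]},\qquad
    A^+=\frac{B}{B[e]},\qquad
    c^-=\kappa_AA[e],\qquad
    c^+=\kappa_BB[e],\qquad
    h_j^\pm=\frac{f_j}{c^\pm}.
\]
Choose \(M_0\) with \(\theta M_0\min(A[e],B[e])>\max_j\|f_j\|_\infty\). We claim that these data form a linear model for every \(s\in\R\).

By Lemma~\ref{lem:cubic} and a translation, there is a cubic \(P\) with \(L_{A^-}P=0\) and \(L_{A^+}P=-\sigma(z-s)\). The function
\[
    \phi_0=P+\frac\sigma6(z-s)_+^3
\]
is \(C^2\), and
\[
    \sigma L_{A^-}\phi_0=(z-s)_+,
    \qquad
    \sigma L_{A^+}\phi_0=(s-z)_+ .
\]
For small \(\eta>0\) and \(x\in\Omb\), the matrix \(Q_\eta(x)=E+\eta D^2\phi_0(x)\) therefore lies in \(\bd\Gamma\cap\mathcal B\). It lies in \(\Sigma_A\) if \(z<s\), and in \(\Sigma_B\) if \(z>s\). We take
\[
    \phi=t\big(\tfrac12E[x]+\eta\phi_0\big),
    \qquad\eps=1 .
\]

Fix \(\delta\) and \(N\). On \(\Omb\cap\{z\le s-\delta\}\), the values of \(Q_\eta\) form a compact subset of \(\Sigma_A\). By Lemma~\ref{lem:blowup},
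\[
    F(tQ_\eta(x)+Y)\longrightarrow\kappa(Q_\eta(x))\,\ell_A(Y)_+
    \qquad\text{as }t\to\infty,
\]
uniformly on this set and for \(|Y|\le N\). Moreover \(\kappa(Q_\eta(x))\to\kappa_A\) uniformly as \(\eta\to0\). The other side is treated in the same way. Choosing first \(\eta\) small and then \(t\) large, we can thus make \(F(D^2\phi(x)+Y)\) as close as we wish to \(c^\pm\ell_{A^\pm}(Y)_+\) on \(\Omb\cap\{\pm(z-s)\ge\delta\}\). Since the sources have a positive lower bound, this gives condition (i) of Definition~\ref{def:model}.

For large \(t\), the matrix \(Q_\eta(x)+Y/t\) lies in \(\mathcal B\) for all \(x\in\Omb\) and \(|Y|\le N\). By homogeneity, \eqref{eq:edge} and \(d(Q_\eta(x))=0\),
\[
    \min(\ell_A(Y),\ell_B(Y))\le d(tQ_\eta(x)+Y)\le\max(\ell_A(Y),\ell_B(Y)).
\]
If both \(\ell_{A^\pm}(Y)\ge M_0\), then \(F\ge\theta d>f_j\). If both \(\ell_{A^\pm}(Y)\le-M_0\), then \(d<0\), so \(F=0<f_j\). This is condition (ii), and the claim is proved.

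Now put \(q=(f_1-f_2)\one_\Om\), and fix \(\xi\in e^\perp\). Let \(v^-\) be the solution of \(c^-L_\xi^-v^-=q_\xi\) on \(\R\) which vanishes near \(-\infty\). Let \(v^+\) be the solution of \(c^+L_\xi^+v^+=q_\xi\) which vanishes near \(+\infty\). These functions do not depend on \(s\). For each \(s\), the function \(\psi_\xi\) of Theorem~\ref{thm:large} has compact support. By uniqueness for ordinary differential equations, it equals \(v^-\) for \(z<s\) and \(v^+\) for \(z>s\). It is continuous, so \(v^-(s)=v^+(s)\).

As \(s\) is arbitrary, \(v^-=v^+=:v\), and \(v\) has compact support. Taking Fourier transforms in the two equations for \(v\), we get
\[
    -\widehat q(\xi+\tau e)=\kappa_AA[\xi+\tau e]\,\widehat v(\tau)=\kappa_BB[\xi+\tau e]\,\widehat v(\tau),
    \qquad\tau\in\R .
\]
Thus \(\widehat q\) vanishes wherever the quadratic form of \(\kappa_AA-\kappa_BB\) does not. This form is nonzero, since \(A\) and \(B\) are not proportional. Hence \(q=0\).
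\end{proof}

\section{Proof of the uniqueness theorems}\label{sec:uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \(\Gamma\) is not a half-space and that \(f_1\sim f_2\).

\emph{Type \ref{type:sa}.}
Let \(T\) be as in Lemma~\ref{lem:semialgebraic}. Suppose first that \(\nabla d\) takes infinitely many values on \(\bd\Gamma\setminus T\). These have trace one, so they are pairwise non-proportional. Infinitely many of them occur at points \(Q\) with the same exponent \(\alpha\). By Lemma~\ref{lem:blowup}, Proposition~\ref{prop:curved} applies with \(G(r)=r_+^\alpha\) and the matrices \(\kappa(Q)^{1/\alpha}\nabla d(Q)\).

Otherwise, by Lemma~\ref{lem:polyhedral}, \(d\) is piecewise linear and \(\Gamma\) has an edge. If \(F\) is Lipschitz, we conclude by Lemma~\ref{lem:semialgebraic}(ii) and Proposition~\ref{prop:edge}. If \(F\) is concave, then \(d\) is concave, so it is the minimum of its linear pieces. Each of \(\Sigma_A,\Sigma_B\) is then contained in a face \(\Sigma\) of the form considered in Proposition~\ref{prop:face}. If one of the two faces has exponent less than \(1\), that proposition applies. If both have exponent \(1\), the edge is simple by Lemma~\ref{lem:flat}(i), and Proposition~\ref{prop:edge} applies.

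\emph{Type \ref{type:bell}.}
We treat the minimum in \eqref{eq:bellman}; for the maximum, replace \(\min\) by \(\max\) throughout. Here \(d=\min_{A'\in\mathcal A}\ell_{A'}/\tr A'\). The points \(Q\in\bd\Gamma\) at which \(d\) is differentiable are dense in \(\bd\Gamma\). At such a point let \(\mathcal A_Q=\{A'\in\mathcal A:\ell_{A'}(Q)=0\}\). For \(A'\in\mathcal A_Q\), the form \(\ell_{A'}/\tr A'\) touches \(d\) from one side at \(Q\), so \(A'=(\tr A')\nabla d(Q)\). By compactness of \(\mathcal A\),
\[
    F(tQ+Y)\longrightarrow\Big(\min_{A'\in\mathcal A_Q}\ell_{A'}(Y)\Big)_+
    =\Big(\min_{A'\in\mathcal A_Q}\tr A'\Big)\,\ell_{\nabla d(Q)}(Y)_+
\]
as \(t\to\infty\). The convergence is locally uniform, because \(F\) is Lipschitz. If \(\nabla d\) takes infinitely many values at these points, Proposition~\ref{prop:curved} applies with \(G(r)=r_+\). Otherwise \(\Gamma\) has an edge by Lemma~\ref{lem:polyhedral}. The edge is simple by Lemma~\ref{lem:flat}(ii), and Proposition~\ref{prop:edge} applies.

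\emph{Type \ref{type:inv}.}
Since \(d\) is Lipschitz and not linear, it is differentiable at some \(Q\in\bd\Gamma\) with \(A=\nabla d(Q)\ne I/n\). The orbit \(\{OAO^T\}\) under the given group is connected. It is not a single point, since otherwise the eigenspaces of \(A\) would be invariant. So it consists of infinitely many matrices of trace one.

Put \(m(\delta)=F(Q+\delta I)\). By H\"older continuity, there is \(\gamma>0\) with \(\delta^{-\gamma}m(\delta)\to0\) as \(\delta\to0\). As in the construction of P\'olya peaks, let \(\delta_k\) be a maximum point of \(\delta^{-\gamma}m(\delta)\) on \((0,1/k]\). The functions \(F_k(Y)=F(Q+\delta_kY)/m(\delta_k)\) satisfy
\begin{equation}\label{eq:peaks}
    F_k(I)=1,
    \qquad
    F_k(rI)\le r^\gamma\quad\text{for }0<r\le1 .
\end{equation}
Let \(H=\{\ell_A>0\}\). Since \(d(Q+\delta Y)=\delta\ell_A(Y)+o(\delta)\), the functions \(F_k\) are positive and concave on any given compact convex subset of \(H\), for large \(k\). For \(Y\in H\), the matrix \(I\) is interior to a segment in \(H\) with endpoint \(Y\), so \(F_k(Y)\) is bounded. Hence a subsequence converges locally uniformly on \(H\) to a nonnegative concave function \cite[Theorem~10.9]{Rock}. Such a function is constant on every line contained in \(H\), so it has the form \(\mu(\ell_A(Y))\).

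The function \(\mu\) is concave and nondecreasing on \((0,\infty)\). By \eqref{eq:peaks}, \(\mu(1)=1\) and \(\mu(r)\le r^\gamma\) for \(r\le1\). It therefore maps \((0,1)\) onto itself and is strictly increasing there. Extend it continuously by \(\mu=0\) on \((-\infty,0]\). If \(r>0\) and \(\ell_A(Y)\le r\), then
\[
    0\le F_k(Y)\le F_k\big(Y+(r-\ell_A(Y))I\big)\longrightarrow\mu(r),
\]
uniformly for bounded \(Y\). Since \(\mu(r)\to0\) as \(r\to0\), the subsequence converges to \(\mu\circ\ell_A\) locally uniformly on all of \(\Sym\).

Take \(c>\max_j\|f_j\|_\infty\), \(X_k=cQ/m(\delta_k)\) and \(\eps_k=c\delta_k/m(\delta_k)\). Then \(F(X_k+\eps_kY)\to c\mu(\ell_A(Y))\) along the subsequence. By invariance, the same holds with \(OX_kO^T\) and \(OAO^T\) in place of \(X_k\) and \(A\). Proposition~\ref{prop:curved} applies with \(G=c\mu\) and \(J=(0,1)\).

\emph{The half-space case.}
Let \(\Gamma=\{\ell_A>0\}\). A concave \(F\) is superadditive on \(\overline\Gamma\), and the second operator in \eqref{eq:bellman} is subadditive. Since \(F\) vanishes on \(\ker\ell_A\), in both cases it is invariant under translations by \(\ker\ell_A\). Thus \(F=c(\ell_A)_+\) for some \(c>0\). Given a positive \(f\), take a nonzero \(\psi\in C_c^\infty(\Om)\) so small that \(\tilde f=f+cL_A\psi\) is positive. Then \(\tilde f\ne f\), while \(u_g^{\tilde f}=u_g^f+\psi\) for every \(g\). Hence \(\DN_{\tilde f}=\DN_f\).
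\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Let \(e\) be any unit vector. In case (i), put
\[
    Q=b(I-e\otimes e)-(n-1)a\,e\otimes e .
\]
Then \(F(Q)=0\). Since \(Q\) is invertible, \(F\) is differentiable at \(Q\), with gradient \(A_e=a(I-e\otimes e)+b\,e\otimes e\). By homogeneity, \(F(tQ+Y)\to\ell_{A_e}(Y)\) locally uniformly. As \(a\ne b\), different lines \(\R e\) give non-proportional matrices \(A_e\). Proposition~\ref{prop:curved} applies with \(G(r)=r\).

In case (ii), let \(Q\) have kernel \(\R e\), the eigenvalue \(-1\) with multiplicity \(k\), and the eigenvalue \(1\) with multiplicity \(n-1-k\). For bounded \(Y\), one eigenvalue of \(tQ+Y\) is \(Y[e]+O(1/t)\), and the others are \(\pm t+O(1)\). Therefore
\[
    F(tQ+Y)\longrightarrow G(\ell_{e\otimes e}(Y)),
    \qquad
    G(r)=(n-1-2k)\frac\pi2+\arctan r,
\]
locally uniformly. The range of \(G\) is the interval in the statement, so Proposition~\ref{prop:curved} gives \(f_1=f_2\).
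\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} E.~Bedford and B.~A. Taylor. The Dirichlet problem for a complex Monge--Amp\`ere equation. \emph{Invent. Math.}, 37:1--44, 1976.

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{CDS} L.~Caffarelli, D.~De~Silva, and O.~Savin. Two-phase anisotropic free boundary problems and applications to the Bellman equation in 2D. \emph{Arch. Ration. Mech. Anal.}, 228, 2018.

\bibitem{CNS} L.~Caffarelli, L.~Nirenberg, and J.~Spruck. The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian. \emph{Acta Math.}, 155:261--301, 1985.

\bibitem{Cal} A.~P. Calder\'on. On an inverse boundary value problem. In \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, pages 65--73. Soc. Brasil. Mat., 1980.

\bibitem{CG} C.~I. C\^arstea and T.~Ghosh. An inverse source problem for the Monge--Ampere equation from large boundary data. arXiv:2606.07064, 2026.

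\bibitem{CP} M.~Cirant and K.~R. Payne. Comparison principles for viscosity solutions of elliptic branches of fully nonlinear equations independent of the gradient. \emph{Math. Eng.}, 3, 2021.

\bibitem{CIL} M.~G. Crandall, H.~Ishii, and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.}, 27:1--67, 1992.

\bibitem{FO} A.~Feizmohammadi and L.~Oksanen. An inverse problem for a semi-linear elliptic equation in Riemannian geometries. \emph{J. Differential Equations}, 269, 2020.

\bibitem{Isakov90} V.~Isakov. \emph{Inverse Source Problems}. American Mathematical Society, 1990.

\bibitem{Isakov93} V.~Isakov. On uniqueness in inverse problems for semilinear parabolic equations. \emph{Arch. Rational Mech. Anal.}, 124:1--12, 1993.

\bibitem{KLL} Y.~Kian, T.~Liimatainen, and Y.-H. Lin. On determining and breaking the gauge class in inverse problems for reaction-diffusion equations. \emph{Forum Math. Sigma}, 12, 2024.

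\bibitem{Krylov} N.~V. Krylov. Boundedly inhomogeneous elliptic and parabolic equations in a domain. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 47:75--108, 1983.

\bibitem{KLU} Y.~Kurylev, M.~Lassas, and G.~Uhlmann. Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations. \emph{Invent. Math.}, 212, 2018.

\bibitem{LLLS} M.~Lassas, T.~Liimatainen, Y.-H. Lin, and M.~Salo. Inverse problems for elliptic equations with power type nonlinearities. \emph{J. Math. Pures Appl.}, 145, 2021.

\bibitem{LL24} T.~Liimatainen and Y.-H. Lin. Uniqueness results for inverse source problems for semilinear elliptic equations. \emph{Inverse Problems}, 40, 2024.

\bibitem{LL25} T.~Liimatainen and Y.-H. Lin. An inverse problem for the Monge--Amp\`ere equation. arXiv:2510.11572, 2025.

\bibitem{LLW} C.-L. Lin, Y.-H. Lin, and J.-N. Wang. An inverse source problem for a fully nonlinear elliptic equation. arXiv:2606.06431, 2026.

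\bibitem{Lin} Y.-H. Lin. Affine section tomography for inverse source problems in \(k\)-Hessian equations with restricted large boundary data. arXiv:2607.04662, 2026.

\bibitem{OAI} OpenAI. Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{Paw} W.~Paw{\l}ucki. Le th\'eor\`eme de Puiseux pour une application sous-analytique. \emph{Bull. Polish Acad. Sci. Math.}, 32, 1984.

\bibitem{Rock} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{SSW} K.~T. Smith, D.~C. Solmon, and S.~L. Wagner. Practical and mathematical aspects of the problem of reconstructing objects from radiographs. \emph{Bull. Amer. Math. Soc.}, 83:1227--1270, 1977.

\bibitem{UZ1} G.~Uhlmann and P.~Zimmermann. Inverse problems for the Monge--Amp\`ere equation: linearization and nonlinear recovery. arXiv:2606.13939, 2026.

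\bibitem{UZ2} G.~Uhlmann and P.~Zimmermann. Recovery of rough sources in the inverse Monge--Amp\`ere problem. arXiv:2610.17519, 2026.

\bibitem{Wang} Y.~Wang. A viscosity approach to the Dirichlet problem for complex Monge--Amp\`ere equations. \emph{Math. Z.}, 272, 2012.

\end{thebibliography}

\end{document}
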